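\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\overline{\mathbb{P}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Fext}{\mathcal{F}_{\mathrm{ext}}}
\newcommand{\Ham}{\mathbf{H}}
\newcommand{\Hd}{\dot{\mathbf{H}}^N}
\newcommand{\Hrw}{\mathrm{H}^{\mathrm{RW},N}}
\newcommand{\free}{\mathrm{free}}
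\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of tightness for Gibbsian line ensembles]{A short proof of tightness for discrete Gibbsian line ensembles with exponential interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that a sequence of discrete Gibbsian line ensembles with asymptotically exponential interaction is tight if its top curve, corrected by a parabola, converges to a stationary process. Wu also showed that all limit points have the $\Ham$-Brownian Gibbs property with $\Ham(x)=e^x$. We give a short proof of this theorem. When the top curves are resampled together with nothing beneath them, their sum is asymptotically a Brownian bridge. This leads to a single chord inequality, which bounds each curve both from above and from below. The proof needs only an invariance principle for random walk bridges in place of a strong coupling, and it imports no estimate on interacting Brownian bridges.
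\end{abstract}

\maketitle

\section{Introduction}

Many models in the Kardar--Parisi--Zhang (KPZ) class can be realized as the top member of a family of random curves whose law is preserved by local resampling. The basic example is the parabolic Airy line ensemble \cite{PS,CH14}, whose curves are locally Brownian bridges conditioned to avoid each other. At positive temperature its place is taken by the KPZ line ensemble of Corwin and Hammond \cite{CH16}. There the curves may cross, and neighboring curves pay the energy $\int\Ham(\cL_{i+1}-\cL_i)$ with $\Ham(x)=e^x$. This resampling rule is called the $\Ham$-Brownian Gibbs property. Together with the law of the top curve, it determines the ensemble \cite{Dim}.

Lattice models give discrete versions of these objects, built from random walk bridges. Motivated by the weak noise scaling of the log-gamma polymer \cite{Sep,COSZ}, Wu \cite{Wu} proved a general theorem about them. Suppose that the walks approach Brownian motion, that the interaction approaches $e^x$, that both satisfy convexity conditions, and that $\cL^N_1(u)+u^2/2$ converges to a stationary process. Then the whole ensemble $\cL^N$ is tight, and its limit points have the $\Ham$-Brownian Gibbs property. The purpose of this paper is to give a short proof of this result, which is Theorem~\ref{thm:main} below.

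The difficulty is to bound the lower curves, about which nothing is assumed. The proof in \cite{Wu} follows \cite{CH16} and uses two interlocking inductions, one for lower bounds and one for upper bounds. The upper bound rests on an estimate for two interacting Brownian bridges under a ceiling \cite[Proposition~7.6]{CH16}, which is transferred to random walks by a Koml\'os--Major--Tusn\'ady (KMT) coupling. The later tightness theorems in \cite{BCD,DFF,DW,Ser} concern regimes in which the limiting curves do not intersect, and they also use KMT couplings.

In our height estimates we always resample \emph{all} curves from the top one down to a given index, so that there is never a ceiling. By monotonicity, deleting the floor can only lower the curves. With neither floor nor ceiling, the Brownian weight depends only on the gaps between curves, and so the sum of the curves is exactly a Brownian bridge. Thus the sum of the top curves is concave up to Brownian errors. If the first $k$ curves are bounded, we obtain three facts about curve $k+1$.
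\begin{itemize}
\item It cannot be very low throughout a long interval. Otherwise the sum of the first $k$ curves would follow a chord and not a parabola.
\item It cannot be very high throughout a unit interval. Otherwise it would push curve $k$ up.
\item It cannot fall far below its own chords, because the sum of the first $k+1$ curves cannot.
\end{itemize}
A concave function with the first two properties is locally bounded, and the same elementary reasoning applies here. This replaces both inductions and the estimate from \cite{CH16}. Apart from textbook facts on weak convergence and Brownian bridges, the only result we quote is the Holley--Preston inequality.

Several ingredients come from earlier work. Induction on the curve index, the use of the parabola to keep the next curve from sinking, resampling between first and last hitting times, and the passage from a bound on the normalizing constant to tightness are due to Corwin and Hammond \cite{CH14,CH16} and are all used in \cite{Wu}. The uniformity in Proposition~\ref{prop:key} is modeled on the top curve hypothesis of \cite{DFF,DW}. Passing a Gibbs property to the limit through convergence of bridge measures is by now standard; see \cite{DFF,LZ}. The lattice condition behind the Holley--Preston inequality is checked directly for area-tilted ensembles in \cite{GW}. The independence of the center of mass from the gaps is a classical Gaussian fact, and a related balance of forces underlies the identity of Dauvergne and Syed \cite{DS} for exponential moments of gaps in the KPZ line ensemble. Our contribution is the use of the sum to obtain both height bounds from one inequality, Lemma~\ref{lem:chord}.

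\subsection*{Notation}
We write $[k_1,k_2]_\Z=[k_1,k_2]\cap\Z$. Vectors and families of curves are ordered coordinatewise, and $\vee,\wedge$ are the coordinatewise maximum and minimum. A set of families of curves is \emph{increasing} if it is stable under raising the curves, and \emph{decreasing} if its complement is increasing. For a finite family $h=(h_i)$ we put
\[
\omega_{a,b}(h,\delta)=\max_i\sup\{|h_i(u)-h_i(v)|:u,v\in[a,b],\ |u-v|\le\delta\}.
\]

\subsection*{Outline}
Section~\ref{sec:setup} contains the definitions, the assumptions and the theorem. Section~\ref{sec:main} deduces the theorem from a height bound, which is proved in Section~\ref{sec:key}. Stochastic monotonicity is proved in Appendix~\ref{app:mono}.

\section{Gibbsian line ensembles and the main result}\label{sec:setup}

\subsection{Line ensembles and bridge measures}
Fix $K\in\N\cup\{\infty\}$. A \emph{line ensemble} is a random element $\cL=(\cL_i)$ of $C([1,K]_\Z\times\R)$, a space which carries the topology of locally uniform convergence. We set $\cL_0\equiv+\infty$ and, if $K$ is finite, $\cL_{K+1}\equiv-\infty$. Let $d_N>0$ tend to zero and let $\Lambda^N=d_N\Z$. Functions on $\Lambda^N$ are identified with their linear interpolations. A curve on $[a,b]$ is regarded as an element of $C(\R)$ that is constant on each side of $[a,b]$.

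For each $N$ we are given two continuous functions. The \emph{random walk Hamiltonian} $\Hrw:\R\to\R$ is such that $\exp(-\Hrw)$ is a probability density. The \emph{interaction Hamiltonian} is a map
\[
\Hd:(\R\cup\{+\infty\})^3\times(\R\cup\{-\infty\})^3\to[0,\infty).
\]
For $a<b$ in $\Lambda^N$, the energy between an upper curve $f$ and a lower curve $g$ is
\begin{equation}\label{eq:energy}
\cE^N_{a,b}(f,g)=\sum_{u\in\Lambda^N\cap(a,b)}\Hd\big(f(u-d_N),f(u),f(u+d_N),g(u-d_N),g(u),g(u+d_N)\big).
\end{equation}
Its continuum counterpart, for real $a<b$, is $\cE^\infty_{a,b}(f,g)=\int_a^b e^{g(u)-f(u)}\,du$.

\begin{definition}
\emph{Boundary data} for $k$ curves is a tuple $\beta=(a,b,\vec x,\vec y,f,g)$ with $a<b$ and $\vec x,\vec y\in\R^k$. The \emph{ceiling} $f$ is a continuous real function or $+\infty$, and the \emph{floor} $g$ is a continuous real function or $-\infty$.

Let $\PP^\infty_{\free,\beta}$ be the law of independent Brownian bridges $B_1,\dots,B_k$ of diffusion coefficient one on $[a,b]$, with $B_i(a)=x_i$ and $B_i(b)=y_i$. For finite $N$ and $a,b\in\Lambda^N$, let $\PP^N_{\free,\beta}$ be the law of independent random walk bridges on $\Lambda^N\cap[a,b]$ with these endpoints and with step density $\exp(-\Hrw)$. For $N\in\N\cup\{\infty\}$, put $B_0=f$, $B_{k+1}=g$ and define
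\[
W^N_\beta=\exp\Big(-\sum_{i=0}^k\cE^N_{a,b}(B_i,B_{i+1})\Big),\qquad
Z^N_\beta=\EE^N_{\free,\beta}\big[W^N_\beta\big],\qquad
\frac{d\PP^N_\beta}{d\PP^N_{\free,\beta}}=\frac{W^N_\beta}{Z^N_\beta}.
\]
\end{definition}

Note that $0<W^N_\beta\le1$, so $Z^N_\beta>0$. By Fubini's theorem these objects are measurable in $\beta$. Whenever $N$ is finite, it is understood that $a,b\in\Lambda^N$.

\subsection{The discrete and the Brownian Gibbs property}
For a line ensemble $\cL$, the boundary data of the box $[k_1,k_2]_\Z\times(a,b)$ is
\[
\big(a,\ b,\ (\cL_i(a))_{i=k_1}^{k_2},\ (\cL_i(b))_{i=k_1}^{k_2},\ \cL_{k_1-1},\ \cL_{k_2+1}\big).
\]
We write $\Fext$ for the $\sigma$-field generated by the values of $\cL$ outside the box.

\begin{definition}
A line ensemble $\cL$ interpolated from $\Lambda^N$ has the \emph{$(\Hd,\Hrw)$-Gibbs property} if the following holds for all $k_1\le k_2$ in $[1,K]_\Z$ and all $a<b$ in $\Lambda^N$. Given $\Fext$, the curves $\cL_{k_1},\dots,\cL_{k_2}$ on $[a,b]$ have law $\PP^N_\beta$, where $\beta$ is the boundary data of the box.

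A line ensemble has the \emph{$\Ham$-Brownian Gibbs property} with $\Ham(x)=e^x$ if the same holds for all real $a<b$, with $\PP^\infty_\beta$ in place of $\PP^N_\beta$.
\end{definition}

\subsection{Assumptions and the main result}
These are the four assumptions of \cite{Wu}.

\medskip\noindent\textbf{Assumption A1.}
(1) $\Hd$ is non-increasing in its first three arguments and non-decreasing in its last three.

(2) If $v\ge w$, $v_j=w_j$ and $\delta>0$, then, with $e_j$ the $j$th coordinate vector,
\[
\Hd(v+\delta e_j)-\Hd(v)\le\Hd(w+\delta e_j)-\Hd(w).
\]

\noindent\textbf{Assumption A2.} $\Hrw$ is convex.

\medskip\noindent\textbf{Assumption A3.} There is a constant $C_1$ such that, for $a<b$ in $\Lambda^N$ and continuous $f,g$,
\[
\big|\cE^N_{a,b}(f,g)/\cE^\infty_{a,b}(f,g)-1\big|\le\exp\big(C_1\,\omega_{a,b}((f,g),d_N)+C_1d_N\big)-1 .
\]

\noindent\textbf{Assumption A4.} For all $\gamma_1,\gamma_2>0$ there are $c_1,c_2>0$ with the following property. For every $N$ and $L\in d_N\N$, the random walk bridges $S^N_{L,z}$ from $(0,0)$ to $(L,z)$ can be coupled, measurably in $z\in\R$, with a standard Brownian bridge $B_L$ on $[0,L]$ so that
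\[
\PP\Big(\sup_{0\le u\le L}\big|B_L(u)+zu/L-S^N_{L,z}(u)\big|\ge c_1d_N^{1/2}\log(L/d_N)\Big)\le c_2(L/d_N)^{-\gamma_1}e^{\gamma_2z^2/L}.
\]

We need only the following consequences of A3 and A4.

\medskip\noindent\textbf{Assumption A3$'$.} As $N\to\infty$,
\[
\eta_N:=\sup_{s,t\in\R}\bigg|\frac{\Hd(s,s,s,t,t,t)}{d_Ne^{t-s}}-1\bigg|\longrightarrow0 .
\]

\noindent\textbf{Assumption A4$'$.} If $L_N\in d_N\N$, $L_N\to L>0$ and $z_N\to z$, then $S^N_{L_N,z_N}$ converges weakly to the Brownian bridge from $(0,0)$ to $(L,z)$.

\medskip
To get A3$'$, apply A3 with $f\equiv s$, $g\equiv t$ and $[a,b]=[0,d_N\lceil1/d_N\rceil]$. To get A4$'$, take $\gamma_1=\gamma_2=1$ in A4 and use Brownian scaling.

\begin{theorem}\label{thm:main}
For each $N$, let $\cL^N$ be a line ensemble with the $(\Hd,\Hrw)$-Gibbs property. Assume A1--A4, or only A1, A2, A3$'$ and A4$'$. Assume also that $\cL^N_1(u)+u^2/2$ converges weakly in $C(\R)$ to a stationary process. Then:
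\begin{enumerate}
\item For all $T>0$ and $k\in[1,K]_\Z$, the restrictions of $\cL^N$ to $[1,k]_\Z\times[-T,T]$ are tight, hence sequentially compact.
\item Every subsequential limit of $\cL^N$ has the $\Ham$-Brownian Gibbs property with $\Ham(x)=e^x$.
\end{enumerate}
\end{theorem}

\begin{remark}
Read literally, A3 fails for large $N$ when $b-a=d_N$, because the sum \eqref{eq:energy} is then empty. One should either keep $b-a$ bounded below or add an end term to the sum. Both readings imply A3$'$. For the scaled log-gamma ensemble of \cite{Wu} one has $d_N=2N^{-1/2}$ and $\Hd(v)=2(N^{1/2}-1)^{-1}e^{v_6-v_2}$, so A3$'$ is immediate. For an interaction of this form it is usual to include the term $u=a$ in \eqref{eq:energy}, as in \cite{DW}. Our proof applies unchanged with that convention.
\end{remark}

Assumptions A1(2) and A2 enter only through the next lemma, which is proved in Appendix~\ref{app:mono}. Let $\beta,\beta'$ be boundary data with the same interval $[a,b]$ and with ceiling $+\infty$. We write $\beta\ge\beta'$ if $\vec x\ge\vec x\,'$, $\vec y\ge\vec y\,'$ and $g\ge g'$ on $[a,b]$.

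\begin{lemma}\label{lem:mono}
If $N$ is finite and $\beta\ge\beta'$, then $\PP^N_\beta(\sA)\ge\PP^N_{\beta'}(\sA)$ for every increasing Borel set $\sA$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We discard finitely many $N$ so that $\eta_N<1$. We may also assume that $1/d_N$ is an integer, so that $\Z\subset\Lambda^N$. Indeed, let $d_N'=1/\lceil1/d_N\rceil$ and replace $\cL^N(u)$ by $\cL^N(ud_N/d_N')$. The new ensemble lives on $d_N'\Z$ and has the Gibbs property with the same Hamiltonians. Since $d_N/d_N'\to1$, this change preserves A3$'$, A4$'$, tightness on compact sets and all weak limits.

\subsection{The key proposition}
For $n\in\Z$, we view the ensemble from the tangent line to the parabola $-u^2/2$ at $n$:
\begin{equation}\label{eq:shear}
Y^{N,n}_i(u)=\cL^N_i(n+u)+nu+n^2/2 .
\end{equation}
For an event $\sA$ concerning a family of curves $Y$, set
\[
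\Pb(\sA)=\sup_{n\in\Z}\ \limsup_{N\to\infty}\ \PP\big(Y^{N,n}\in\sA\big).
\]
The set function $\Pb$ is monotone and finitely subadditive. For $m\in\Z$ we have
\begin{equation}\label{eq:shift}
Y_i^{N,n}(m+u)+(m+u)^2/2=Y_i^{N,n+m}(u)+u^2/2 .
\end{equation}
Hence $\Pb$ is invariant under integer time shifts of $Y(u)+u^2/2$.

\begin{proposition}\label{prop:key}
For all $k\in[1,K]_\Z$ and $T>0$,
\[
\lim_{R\to\infty}\Pb\Big(\max_{[-T,T]}|Y_k|>R\Big)=0 .
\]
\end{proposition}

The proof is given in Section~\ref{sec:key}. In this section we need only the case $n=0$, where $Y^{N,0}=\cL^N$.

\subsection{Convergence of bridge measures}
We write $\beta_N\to\beta$ if the endpoints of the intervals and the vectors converge, and the ceilings and floors converge locally uniformly. An infinite ceiling or floor is allowed if it is infinite for all $N$. A \emph{compact family} is a set of boundary data with a common ceiling and floor, in which $(a,b,\vec x,\vec y)$ ranges over a compact subset of $\{a<b\}$.

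\begin{lemma}\label{lem:conv}
\textup{(1)} If $\beta_N\to\beta$, then $\PP^N_{\free,\beta_N}\Rightarrow\PP^\infty_{\free,\beta}$, $Z^N_{\beta_N}\to Z^\infty_\beta$ and $\PP^N_{\beta_N}\Rightarrow\PP^\infty_\beta$.

\textup{(2)} If $\cK$ is a compact family and $\sA$ is closed, then
\[
\liminf_{N\to\infty}\inf_{\beta\in\cK}Z^N_\beta>0,\qquad
\limsup_{N\to\infty}\sup_{\beta\in\cK}\PP^N_\beta(\sA)\le\sup_{\beta\in\cK}\PP^\infty_\beta(\sA).
\]
The last inequality also holds for the free laws.
\end{lemma}

\begin{proof}
By A1(1) and A3$'$,
\[
(1-\eta_N)\,d_N\,e^{\min(v_4,v_5,v_6)-\max(v_1,v_2,v_3)}\le\Hd(v)\le(1+\eta_N)\,d_N\,e^{\max(v_4,v_5,v_6)-\min(v_1,v_2,v_3)} .
\]
In particular, the energy against an infinite ceiling or floor is zero. If $f_N\to f$ and $g_N\to g$ are real valued, the term at $u$ in $\cE^N_{a_N,b_N}(f_N,g_N)$ equals $(1+o(1))\,d_Ne^{g(u)-f(u)}$, uniformly in $u$. So this energy converges to $\cE^\infty_{a,b}(f,g)$.

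The free laws converge by A4$'$. By Skorokhod's theorem we may realize them so that $B^N\to B$ almost surely. Then $W^N_{\beta_N}(B^N)\to W^\infty_\beta(B)$ by the previous paragraph. The weights are at most one, so
\[
\EE\big[F(B^N)W^N_{\beta_N}(B^N)\big]\to\EE\big[F(B)W^\infty_\beta(B)\big]
\]
for all bounded continuous $F$. Since $Z^\infty_\beta>0$, this proves (1), and the same argument works along any subsequence.

For (2), choose nearly extremal $\beta_N\in\cK$ along a subsequence that realizes the upper or lower limit. Pass to a further subsequence along which $\beta_N$ converges, and apply (1) and the portmanteau theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}
We may take $T\in\N$. Fix $\eps>0$. By Proposition~\ref{prop:key} there is $M$ such that the event
\[
\sG_N=\big\{|\cL^N_i(\pm T)|\le M\text{ for }i\le k\big\}\cap\big\{\cL^N_{k+1}\le M\text{ on }[-T,T]\big\}
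\]
satisfies $\limsup_N\PP(\sG_N^c)\le\eps$. Let $\cK$ be the compact family of data $(-T,T,\vec x,\vec y,+\infty,M)$ with $\vec x,\vec y\in[-M,M]^k$. By Lemma~\ref{lem:conv}(2), there is $c>0$ such that $Z^N_\beta\ge c$ on $\cK$ for all large $N$. By A1(1), lowering the floor can only increase $Z^N_\beta$.

Now condition on the exterior of the box $[1,k]_\Z\times(-T,T)$. The event $\sG_N$ belongs to $\Fext$, and on it the conditional law of the top $k$ curves has density at most $1/c$ with respect to the free law. So for $\rho,\delta>0$, Lemma~\ref{lem:conv}(2) gives
\[
\limsup_{N\to\infty}\PP\Big(\omega_{-T,T}\big((\cL^N_i)_{i\le k},\delta\big)\ge\rho\Big)\le\eps+\frac1c\,\sup_{\beta\in\cK}\PP^\infty_{\free,\beta}\big(\omega_{-T,T}(B,\delta)\ge\rho\big).
\]
Each $B_i$ is a standard Brownian bridge plus a line whose slope is at most $M/T$ in absolute value. The supremum therefore tends to zero as $\delta\to0$. As $\eps$ is arbitrary, so does the left side. The variables $\cL^N_i(0)$ are tight by Proposition~\ref{prop:key}. The usual criterion \cite[Theorem~7.3]{Bil} gives tightness, and Prokhorov's theorem gives sequential compactness.\qed

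\subsection{Proof of Theorem \ref{thm:main} (2)}
By part (1) and a diagonal argument, any subsequential limit of restrictions of $\cL^N$ is the restriction of a subsequential limit $\cL^\infty$ in $C([1,K]_\Z\times\R)$. We work along a subsequence converging to $\cL^\infty$, and by Skorokhod's theorem we assume that the convergence is almost sure.

Fix $k_1\le k_2$ and real $a<b$. Let $a_N$ and $b_N$ be the first and last points of $\Lambda^N\cap[a,b]$. Let $X^N$ be the restriction of $\cL^N$ to $[k_1,k_2]_\Z\times[a_N,b_N]$, and let $\beta_N$ be the boundary data of this box. Define $X$ and $\beta$ in the same way from $\cL^\infty$ and $[a,b]$. Almost surely $X^N\to X$ and $\beta_N\to\beta$.

Let $F$ be a bounded continuous function of $k_2-k_1+1$ curves. Let $G$ be a bounded continuous function of finitely many values of the ensemble outside $[k_1,k_2]_\Z\times(a,b)$. These values also lie outside the smaller box, so the discrete Gibbs property gives
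\[
\EE\big[G(\cL^N)F(X^N)\big]=\EE\big[G(\cL^N)\,\EE^N_{\beta_N}[F]\big].
\]
By Lemma~\ref{lem:conv}(1) and bounded convergence,
\[
\EE\big[G(\cL^\infty)F(X)\big]=\EE\big[G(\cL^\infty)\,\EE^\infty_{\beta}[F]\big].
\]
By the monotone class theorem this extends to all bounded $\Fext$-measurable $G$. This is the $\Ham$-Brownian Gibbs property.\qed

\section{Proof of the key proposition}\label{sec:key}

All boundary data in this section have ceiling $+\infty$, and we write $Y$ for $Y^{N,n}$.

\subsection{Two tools}
Given the exterior of a box with boundary data $\beta$, the curves of $Y^{N,n}$ inside the box have a law $\PP^{N,n}_\beta$, obtained by transporting the bridge measures of $\cL^N$ through \eqref{eq:shear}. That map preserves order, so Lemma~\ref{lem:mono} holds for $\PP^{N,n}_\beta$. The Brownian bridge measures commute with time shifts and with adding one affine function to all curves and their boundary data. So for fixed $n$, the statements about $\PP^N_\beta$ in Lemma~\ref{lem:conv} hold for $\PP^{N,n}_\beta$, \emph{with the same limit $\PP^\infty_\beta$ for every $n$}. This is why our constants will not depend on $n$.

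\begin{lemma}\label{lem:compare}
Let $\beta$ be boundary data for $k$ curves with $a,b\in\Z$. Let $\sA$ be an open increasing event for $k$ curves on $[a,b]$, with $\PP^\infty_\beta(\sA)>1/2$. Let $\sD$ be the event that the boundary data of $Y$ for the box $[1,k]_\Z\times(a,b)$ is $\ge\beta$. Then
\[
\Pb(\sD)\le2\,\Pb\big((Y_1,\dots,Y_k)\in\sA\big).
\]
The same holds with ``decreasing'' and ``$\le\beta$'' in place of ``increasing'' and ``$\ge\beta$''.
\end{lemma}

\begin{proof}
Fix $n$. We have $\sD\in\Fext$. On $\sD$, the conditional probability of $\sA$ is at least $\PP^{N,n}_\beta(\sA)$ by Lemma~\ref{lem:mono}. This exceeds $1/2$ for large $N$ by Lemma~\ref{lem:conv}(1), since $\sA$ is open.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\beta$ be boundary data for $k$ curves with floor $-\infty$. Under $\PP^\infty_\beta$, the sum $B_1+\dots+B_k$ is a Brownian bridge of diffusion coefficient $k$ from $\sum_ix_i$ to $\sum_iy_i$.
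\end{lemma}

\begin{proof}
This is true under the free law. Under that law the sum and the gaps $(B_{i+1}-B_i)_{1\le i<k}$ are jointly Gaussian and uncorrelated, hence independent. The weight $W^\infty_\beta$ is a function of the gaps, so it does not change the law of the sum.
\end{proof}

\subsection{Three estimates on the next curve}
In this subsection we fix $1\le k<K$ and assume Proposition~\ref{prop:key} for the indices $1,\dots,k$.

\begin{lemma}\label{lem:low}
For every $\eps>0$ there are an integer $T\ge3$ and a number $R$ such that
\[
\Pb\Big(\max_{[-T,-1]}Y_{k+1}<-R\Big)\le\eps\qquad\text{and}\qquad\Pb\Big(\max_{[2,T]}Y_{k+1}<-R\Big)\le\eps .
\]
\end{lemma}

\begin{proof}
By the induction hypothesis and \eqref{eq:shift}, there is $M>0$ such that
\begin{equation}\label{eq:onepoint}
\Pb\Big(\max_{i\le k}\big|Y_i(m)+m^2/2\big|>M\Big)\le\eps/4\qquad\text{for every }m\in\Z .
\end{equation}
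Choose $t\in\N$ with $t^2>4M$. Let $\beta_r$ be the data for $k$ curves on $[-t,t]$ with all endpoint values equal to $M-t^2/2$ and with constant floor $r$. Consider the open decreasing event
\[
\sA=\{B_1(0)+\dots+B_k(0)<-kM\}.
\]
For $r=-\infty$, Lemma~\ref{lem:sum} shows that this sum is Gaussian with mean $k(M-t^2/2)<-kM$, so $\PP^\infty_{\beta_r}(\sA)>1/2$. By dominated convergence the same inequality holds for some finite $r$.

If $Y_{k+1}\le r$ on $[-t,t]$, then either the boundary data of $Y$ is $\le\beta_r$, or the event in \eqref{eq:onepoint} occurs for $m=t$ or $m=-t$. Also, $(Y_1,\dots,Y_k)\in\sA$ implies that event for $m=0$. Lemma~\ref{lem:compare} therefore gives
\[
\Pb\Big(\max_{[-t,t]}Y_{k+1}\le r\Big)\le2\cdot\frac\eps4+2\cdot\frac\eps4=\eps .
\]
Applying \eqref{eq:shift} with $m=\pm(t+2)$ proves the lemma with $T=2t+2$ and $R=T^2/2-r$.
\end{proof}

\begin{lemma}\label{lem:high}
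We have $\displaystyle\lim_{r\to\infty}\Pb\Big(\min_{[0,1]}Y_{k+1}\ge r\Big)=0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and choose $M$ with $\Pb(\max_{i\le k}\max_{[0,1]}|Y_i|>M)\le\eps$. Let $\beta_r$ be the data for $k$ curves on $[0,1]$ with all endpoint values equal to $-M$ and with constant floor $r$. Consider the open increasing event $\sA=\{\max_{[0,1]}B_k>M\}$.

Put $Q=\PP^\infty_{\beta_{-\infty}}$ and $I=\int_0^1e^{-B_k(u)}\,du$. The density of $\PP^\infty_{\beta_r}$ with respect to $Q$ is proportional to $\exp(-e^rI)$. Outside $\sA$ we have $I\ge e^{-M}$. On the other hand $c=Q(I<e^{-M}/2)$ is positive, because $Q$ is equivalent to the free law and a Brownian bridge has full support among paths with its endpoints. Hence
\[
\PP^\infty_{\beta_r}(\sA^c)\le\frac{\exp(-e^{r-M})}{c\,\exp(-e^{r-M}/2)}<\frac12
\]
for all large $r$. For such $r$, Lemma~\ref{lem:compare} and the choice of $M$ give
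\[
\Pb\Big(\min_{[0,1]}Y_{k+1}\ge r\Big)\le\eps+2\,\Pb\Big(\max_{[0,1]}Y_k>M\Big)\le3\eps.\qedhere
\]
\end{proof}

The third estimate is the chord inequality. It is important that $C$ does not depend on $p$ or $q$.

\begin{lemma}\label{lem:chord}
For every $\eps>0$ and every integer $T\ge3$ there is $C$ such that, for all real $p\ge q$,
\[
\Pb\Big(\max_{[-T,-1]}Y_{k+1}\ge p,\quad\max_{[2,T]}Y_{k+1}\ge q,\quad\min_{[0,1]}Y_{k+1}\le q+\frac{p-q}{2T}-C\Big)\le\eps .
\]
\end{lemma}

\begin{proof}
Choose $M$ so that $\sG=\{\max_{i\le k}\max_{[-T,T]}|Y_i|\le M\}$ satisfies $\Pb(\sG^c)\le\eps/2$. Choose $s>0$ with $e^{-s^2/((k+1)T)}\le\eps/2$, and set $C=2kM+s$. Given $p\ge q$, put $h=q+(p-q)/(2T)$ and consider the closed decreasing event
\[
\sA=\Big\{\min_{[0,1]}\,(B_1+\dots+B_{k+1})\le h-kM-s\Big\}.
\]
For $a\in[-T,-1]$ and $b\in[2,T]$, define boundary data for $k+1$ curves by
\[
\beta(a,b)=\big(a,\ b,\ (-M,\dots,-M,p),\ (-M,\dots,-M,q),\ +\infty,\ -\infty\big).
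\]
By Lemma~\ref{lem:sum}, under $\PP^\infty_{\beta(a,b)}$ the sum of the curves is a Brownian bridge of diffusion coefficient $k+1$. Its mean at $u\in[0,1]$ is
\[
-kM+q+(p-q)\,\frac{b-u}{b-a}\ \ge\ h-kM .
\]
The formula for the minimum of a Brownian bridge gives
\[
\PP^\infty_{\beta(a,b)}(\sA)\le e^{-2s^2/((k+1)(b-a))}\le\eps/2 .
\]
The data $\beta(a,b)$ form a compact family. So by Lemma~\ref{lem:conv}(2), for every $n$,
\begin{equation}\label{eq:uniform}
\limsup_{N\to\infty}\ \max_{a,b}\ \PP^{N,n}_{\beta(a,b)}(\sA)\le\eps/2 ,
\end{equation}
where $a$ and $b$ now run over points of $\Lambda^N$.

For such $a,b$, let $\sD_{a,b}$ be the event that
\begin{itemize}
\item $a$ is the first point of $\Lambda^N\cap[-T,-1]$ at which $Y_{k+1}\ge p$,
\item $b$ is the last point of $\Lambda^N\cap[2,T]$ at which $Y_{k+1}\ge q$, and
\item $Y_i(a)\ge-M$ and $Y_i(b)\ge-M$ for all $i\le k$.
\end{itemize}
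These events are disjoint. The event $\sD_{a,b}$ is determined by the exterior of the box $[1,k+1]_\Z\times(a,b)$, and on it the boundary data of that box is $\ge\beta(a,b)$. Writing $\sA$ also for the event $(Y_1,\dots,Y_{k+1})\in\sA$, we get from Lemma~\ref{lem:mono} that
\begin{equation}\label{eq:union}
\sum_{a,b}\PP(\sD_{a,b}\cap\sA)\le\sum_{a,b}\PP(\sD_{a,b})\,\PP^{N,n}_{\beta(a,b)}(\sA)\le\max_{a,b}\PP^{N,n}_{\beta(a,b)}(\sA).
\end{equation}

Finally, suppose that $\sG$ and the event in the lemma both occur. The two maxima are attained on $\Lambda^N$, so some $\sD_{a,b}$ occurs. At a point of $[0,1]$ where $Y_{k+1}\le h-C$, the sum of the top $k+1$ curves is at most $h-C+kM=h-kM-s$, so $\sA$ occurs as well. The lemma follows from \eqref{eq:uniform}, \eqref{eq:union} and $\Pb(\sG^c)\le\eps/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We use induction on the index. The process
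\[
Y_1^{N,n}(u)+u^2/2=\cL^N_1(n+u)+(n+u)^2/2
\]
converges weakly, and by stationarity its limit has the same law for all $n$. This proves the proposition for the index $1$.

Assume it for $1,\dots,k$, where $k<K$, and fix $\eps>0$. Take $T,R$ from Lemma~\ref{lem:low}, and then $C$ from Lemma~\ref{lem:chord}. With $p=q=-R$, these two lemmas give
\[
\Pb\Big(\min_{[0,1]}Y_{k+1}\le-R-C\Big)\le3\eps .
\]
With $q=-R$ and arbitrary $p\ge-R$, they give
\[
\Pb\Big(\max_{[-T,-1]}Y_{k+1}\ge p\Big)\le2\eps+\Pb\Big(\min_{[0,1]}Y_{k+1}>\frac{p+R}{2T}-R-C\Big).
\]
By Lemma~\ref{lem:high}, the right side is at most $3\eps$ when $p$ is large.

Since $\eps$ is arbitrary, we have a lower bound for $Y_{k+1}$ on $[0,1]$ and an upper bound on $[-2,-1]$, each outside an event of arbitrarily small $\Pb$. By \eqref{eq:shift} and subadditivity, both bounds extend to every bounded interval. This proves the proposition for the index $k+1$.\qed

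\appendix
\section{Stochastic monotonicity}\label{app:mono}

We use Preston's continuous version \cite{Pre} of Holley's inequality \cite{Hol}; see also \cite{KR}.

\begin{theorem}[Holley--Preston]\label{thm:HP}
Let $\pi,\pi'$ be probability densities on $\R^m$ such that
\[
\pi(\xi\vee\xi')\,\pi'(\xi\wedge\xi')\ge\pi(\xi)\,\pi'(\xi')\qquad\text{for all }\xi,\xi'\in\R^m .
\]
Then $\int\phi\,\pi\ge\int\phi\,\pi'$ for every bounded, measurable, non-decreasing $\phi:\R^m\to\R$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
Call a function $U$ \emph{submodular} if
\[
U(v\vee w)-U(w)\le U(v)-U(v\wedge w)\qquad\text{for all }v,w.
\]
Any function of real variables that satisfies the inequality in A1(2) is submodular. To see this, move from $v\wedge w$ to $v$ by raising, one at a time, the coordinates with $v_j>w_j$. The same moves lead from $w$ to $v\vee w$. Before each move, the point on the second path dominates the point on the first and agrees with it in the coordinate to be raised. Summing the inequalities A1(2) over the moves gives the claim.

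Thus $\Hd$ is submodular, and by continuity this remains true when infinite arguments are allowed. The function $(s,t)\mapsto\Hrw(t-s)$ satisfies the inequality in A1(2) by convexity, so it is submodular too.

Record the $k$ curves and the floor as an array $v=(v_i(u))$, with $1\le i\le k+1$ and $u\in\Lambda^N\cap[a,b]$, and put $v_0\equiv+\infty$. The function
\[
U(v)=\sum_{i=1}^k\ \sum_{u\in\Lambda^N\cap[a,b)}\Hrw\big(v_i(u+d_N)-v_i(u)\big)+\sum_{i=0}^k\cE^N_{a,b}(v_i,v_{i+1})
\]
is a sum of submodular terms, hence submodular. Under $\PP^N_\beta$, the interior entries $v_i(u)$, with $i\le k$ and $a<u<b$, have a density $\pi$ proportional to $e^{-U}$, the other entries being fixed by $\beta$. Define $\pi'$ from $\beta'$ in the same way.

If $v$ has boundary data $\beta$ and $w$ has boundary data $\beta'\le\beta$, then $v\vee w$ has boundary data $\beta$ and $v\wedge w$ has boundary data $\beta'$. So the submodularity of $U$ gives the hypothesis of Theorem~\ref{thm:HP}. Let $\phi$ and $\phi'$ be the indicator of $\sA$ as a function of the interior entries, with the endpoint values of $\beta$ and of $\beta'$ respectively. Both are non-decreasing, and $\phi\ge\phi'$. Therefore
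\[
\PP^N_\beta(\sA)=\int\phi\,\pi\ge\int\phi\,\pi'\ge\int\phi'\,\pi'=\PP^N_{\beta'}(\sA).\qedhere
\]
\end{proof}

\end{document}
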